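\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conclusion}[theorem]{Conclusion}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{discussion}[theorem]{Discussion}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cf}{\mathrm{cf}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\rang}{\mathrm{rang}}
\newcommand{\bfU}{\mathbf{U}}
\newcommand{\bfV}{\mathbf{V}}
\newcommand{\bfL}{\mathbf{L}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rest}{\restriction}
\newcommand{\LL}{\langle}
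\newcommand{\RR}{\rangle}

\title{A short proof of a corrected Super Black Box theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\kappa$ be regular and $\lambda=\cf(2^\mu)$. The main theorem of Shelah's
\emph{Super Black Boxes Revisited} asserts that, under mild assumptions on
$\mu,\kappa,\theta$, every ladder system on a stationary subset of
$S^\lambda_\kappa$ can be thinned to one on which continuous
$\theta$-colorings are predicted.

We show that this assertion is independent of ZFC, so it cannot be proved at
the stated strength. We give a short proof of its full conclusion from two
additional hypotheses, and show that neither can be deleted. In particular,
the assertion can fail even when $\mu=\mu^\theta$ is regular.
\end{abstract}

\maketitle

\centerline{\textbf{\underline{Annotated Content}}}

\medskip\noindent
\textbf{\S0. Introduction} \hfill p.~\pageref{S0}

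\medskip\noindent
\textbf{\S1. The two hypotheses} \hfill p.~\pageref{S1}
\begin{quotation}
(Cardinal arithmetic under which they hold.)
\end{quotation}

\medskip\noindent
\textbf{\S2. The Black Box} \hfill p.~\pageref{S2}
\begin{quotation}
(The short proof. It can be read without \S1.)
\end{quotation}

\medskip\noindent
\textbf{\S3. When does the Black Box fail?} \hfill p.~\pageref{S3}
\begin{quotation}
(Three models. The first, which already contradicts the original statement,
takes a few lines.)
\end{quotation}

\setcounter{section}{-1}
\section{Introduction}\label{S0}

Our subject is Theorem 0.4 of Shelah's \cite{Sh:1268}. It continues
\cite{Sh:775}, where black boxes on $\cf(2^\mu)$ were obtained for cofinalities
$\kappa$ at which small trees have fewer than $2^\mu$ branches. The aim of
\cite{Sh:1268} is to remove this restriction on $\kappa$ for continuous
colorings, and to allow an arbitrary stationary set.

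\emph{We do not prove that theorem as stated: if ZFC is consistent, it has no
proof in ZFC.} The stationary set and the ladders can indeed be arbitrary, by a
short argument. But some restriction on $\kappa$ has to stay, and so does one
on the number of colors.

\begin{convention}\label{conv}
1) $\kappa,\mu$ are infinite cardinals, $\theta\ge2$ is a cardinal, and
$S^\lambda_\kappa=\{\delta<\lambda:\cf(\delta)=\kappa\}$.

\noindent
2) As in \cite{Sh:1268}, $\bfU'_\kappa(\chi)$ is the least size of a family
$\mathcal F\subseteq{}^\kappa\chi$ such that each member of ${}^\kappa\chi$
agrees with some member of $\mathcal F$ in $\kappa$ places.
\end{convention}

\begin{definition}\label{AB}
We name the following statements. Theorem 0.4 of \cite{Sh:1268} is the
implication $(A)\Rightarrow(B)$.
\begin{enumerate}
\item[$(A)$]
 \begin{enumerate}[(a)]
 \item $\kappa$ is regular, $\theta=\theta^{2^\kappa}\le\mu$, and
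 $|\alpha|^\kappa\le\mu$ for all $\alpha<\mu$.
 \item $S$ is a stationary subset of $S^\lambda_\kappa$, where
 $\lambda=\cf(2^\mu)$.
 \item $C'_\delta$ is a cofinal subset of $\delta$ of order type $\kappa$, for
 $\delta\in S$.
 \item $C^\bullet_\beta\subseteq\beta$ and $2^{|C^\bullet_\beta|}\le2^\mu$, for
 $\beta<\lambda$.
 \end{enumerate}
\item[$(B)$] There are cofinal sets $C_\delta\subseteq C'_\delta$
$(\delta\in S)$ with this property. Given functions
$F_\beta:{}^{C^\bullet_\beta}(2^\mu)\to\theta$ $(\beta<\lambda)$, one can choose
$c_{\delta,\beta}<\theta$ $(\delta\in S,\ \beta\in C'_\delta)$ so that for each
$\eta:\lambda\to2^\mu$ the set
\[
\{\delta\in S: F_\beta(\eta\rest C^\bullet_\beta)=c_{\delta,\beta}
\text{ for all }\beta\in C_\delta\}
\]
is stationary.
\item[$(H_1)$] For every $H\subseteq{}^\mu\theta$ of size $<2^\mu$, some
$t\in{}^\mu\theta$ agrees with each member of $H$ in at least one place.
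\item[$(H_2)$] $\bfU'_\kappa(\chi)<2^\mu$ for every cardinal $\chi<2^\mu$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{main}
$(A)$, $(H_1)$ and $(H_2)$ together imply $(B)$. Moreover, one choice of the
$C_\delta$ and $c_{\delta,\beta}$ works for all $C^\bullet_\beta$ and all
$F_\beta$, and the only arithmetic needed from $(A)$ is
$\theta=\theta^\kappa\le\mu$.
\end{theorem}

In terms of ordinary cardinal arithmetic, this gives:

\begin{conclusion}\label{cases}
Assume $(A)$. \underline{Then} $(B)$ holds in each of the following cases.
\begin{enumerate}[$(a)$]
\item $2^\mu=\mu^+$ and $\cf(\mu)\ne\kappa$.
\item Either $\mu^\theta=\mu$ or $\beth_\omega(\theta)\le\mu$, and at least one
of the following holds:
 \begin{enumerate}
 \item[$\bullet_1$] $\chi^\kappa<2^\mu$ for all $\chi<2^\mu$;
 \item[$\bullet_2$] $\cf(\mu)\ne\kappa$ and $2^\mu<\mu^{+\kappa}$;
 \item[$\bullet_3$] the Singular Cardinals Hypothesis (SCH) holds, and $2^\mu$
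 is not the successor of a cardinal of cofinality $\kappa$.
 \end{enumerate}
\item $\theta<\Lambda\le\mu$ with $\Lambda$ strong limit, and
$\kappa\ge\kappa_0$. Here $\kappa_0<\Lambda$ depends only on $\Lambda$ and $\mu$.
\end{enumerate}
\end{conclusion}

Neither additional hypothesis can be deleted from \ref{main}.

\begin{theorem}\label{neg}
Relative to ZFC, it is consistent that $(A)$ holds and $(B)$ fails, with
$\kappa=\aleph_0$, $\lambda=\aleph_{\omega+1}$, and any one of the following.
\begin{enumerate}[$1)$]
\item $\theta=\aleph_2$, $\mu=\aleph_\omega$, and GCH holds.
\item $\theta=\aleph_3$, $\mu=\mu^{\aleph_0}=\aleph_4$, and $(H_2)$ holds.
\item $\theta=\aleph_2$, $\mu=\mu^\theta=\aleph_3$, $2^\mu=\lambda$, and $(H_1)$
holds.
\end{enumerate}
\end{theorem}

In $\bfL$, diamond holds on every stationary subset of a successor cardinal
\cite{Je}, so there $(A)$ does imply $(B)$. Hence the implication is independent
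of ZFC${}+{}$GCH. In \ref{gap} we locate the steps of \cite{Sh:1268} which fail.

\medskip
The method behind \ref{main} is not new. It is Kunen's proof that
$\diamondsuit^-$ implies $\diamondsuit$ \cite[II.7.14]{Ku}, adapted to
$\cf(2^\mu)$ by Shelah \cite{Sh:775}. Hypothesis $(H_1)$ and Claim \ref{H1} also
come from \cite{Sh:775}. The closest exposition is by Carvalho, Inamdar and
Rinot \cite[\S2]{CIR}, who use a form of $(H_2)$ with weakly coherent ladders on
an approachable set. Thinning the ladders is an idea of \cite{Sh:1268}.

We make two simplifications. First, we predict one function $\lambda\to\theta$,
so the colorings play no part in the argument. Second, a guess is a
\emph{partial} function, so one diagonalization chooses both the thinned ladder
and its colors. We need no coherence, none of the principles
$\mathrm{Sep}_2,\mathrm{Sep}_3$ or $\mathrm{BB}^1$-parameters of \cite{Sh:1268},
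and no second diagonalization as in \cite[2.10]{Sh:1268}.

The proofs of \ref{main} and \ref{cases}$(a)$ are self-contained, as is that of
\ref{cases}$(b)$ when $\mu^\theta=\mu$. The remaining cases use Shelah's revised
GCH. Theorem \ref{neg} starts from a model of Eklof and Shelah \cite{ES}.

\section{The two hypotheses}\label{S1}

\begin{claim}\label{H1}
$(H_1)$ holds \underline{when} $2^\mu=\mu^+$, or when some infinite
$\sigma\ge\theta$ satisfies $2^\sigma\le\mu$ and $\bfU'_\sigma(\mu)\le\mu$. In
particular, it holds when $\theta$ is infinite and $\mu^\theta=\mu$.
\end{claim}

\begin{proof}
If $H=\{h_\eps:\eps<\mu\}$, take $t(\eps)=h_\eps(\eps)$. This handles the first
case.

In the second case let $\mathcal F$ witness $\bfU'_\sigma(\mu)\le\mu$. Let $I$
be the set of pairs $(a,s)$ such that $a=\rang(f)$ for some $f\in\mathcal F$ and
$s:\theta\to{}^a2$ is one-to-one. As $|I|\le\mu$, it is enough to deal with
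families $H\subseteq{}^I\theta$ of size $<2^\mu$. For $x\in{}^\mu2$, define
$t_x\in{}^I\theta$ by $t_x(a,s)=s^{-1}(x\rest a)$ if this is defined, and $0$
otherwise. Since $|H|\cdot2^\sigma<2^\mu$, some $t_x$ is as required once we show:
\begin{enumerate}
\item[$(*)$] For each $h\in{}^I\theta$, the set
$X=\{x\in{}^\mu2: t_x\text{ and }h\text{ differ everywhere}\}$ has size
$\le2^\sigma$.
\end{enumerate}
Suppose not. By recursion on $j<\sigma$, choose distinct $x_j,y_j\in X$ which
agree on $\{\zeta_l:l<j\}$, and then $\zeta_j<\mu$ at which they differ. Take
$f\in\mathcal F$ with $f(j)=\zeta_j$ for $\sigma$ many $j$, and let
$a=\rang(f)$. For these $j$ the pairs $(x_j\rest a,y_j\rest a)$ are distinct:
if $l<j$, then the $j$th pair agrees at $\zeta_l$ and the $l$th does not. So
there is a one-to-one $s:\theta\to\{x\rest a:x\in X\}$. Choose $x\in X$ with
$x\rest a=s(h(a,s))$. Then $t_x(a,s)=h(a,s)$, a contradiction.
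\end{proof}

\begin{observation}\label{U}
$1)$ $\bfU'_\kappa(\chi)$ is non-decreasing in $\chi$, and is at most
$\chi^\kappa$.

\noindent
$2)$ If $\kappa$ is regular, $\chi\ge2^\kappa$, $\cf(\chi)\ne\kappa$, and
$\bfU'_\kappa(|\alpha|)\le\chi$ for all $\alpha<\chi$, \underline{then}
$\bfU'_\kappa(\chi)\le\chi$.
\end{observation}

\begin{proof}
Part (1) is clear. For (2), each member of ${}^\kappa\chi$ maps some
$A\in[\kappa]^\kappa$ into some $\alpha<\chi$. For each of the $\chi$ pairs
$(A,\alpha)$, take a copy in ${}^A\alpha$ of a witness for
$\bfU'_\kappa(|\alpha|)$, and extend its members by zeros.
\end{proof}

\begin{claim}\label{H2}
Given $(A)(a)$, each of $\bullet_1,\bullet_2,\bullet_3$ of \ref{cases} implies
$(H_2)$.
\end{claim}

\begin{proof}
Note that $2^\kappa\le\mu$, and that by \ref{U}(1) only $\chi\in[\mu,2^\mu)$
matter. For $\bullet_1$, use \ref{U}(1). Under $\bullet_2$ no such $\chi$ has
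cofinality $\kappa$, so $\bfU'_\kappa(\chi)\le\chi$ by induction from
\ref{U}(2). The induction starts because $|\alpha|^\kappa\le\mu$ for
$\alpha<\mu$.

Under $\bullet_3$, SCH gives $\nu^\kappa\le2^\kappa+\nu^+$ for every cardinal
$\nu$. So \ref{U}(1) suffices if $\chi^+<2^\mu$, and \ref{U}(2) applies if
$\chi^+=2^\mu$.
\end{proof}

\begin{fact}[Revised GCH, \cite{Sh:460}]\label{rgch}
Let $\Lambda$ be an uncountable strong limit cardinal and $\chi\ge\Lambda$. For
all large enough regular $\sigma<\Lambda$ there is
$\mathcal P\subseteq[\chi]^{\le\sigma}$ of size $\chi$ such that each member of
$[\chi]^\sigma$ is the union of fewer than $\sigma$ members of $\mathcal P$.
\end{fact}

\begin{claim}\label{large}
Let $\Lambda\le\mu$ be an uncountable strong limit cardinal. \underline{Then}
$(H_1)$ holds for all $\theta<\Lambda$, and $(H_2)$ holds for all large enough
regular $\kappa<\Lambda$.
\end{claim}

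\begin{proof}
Identify $\chi$ with $\sigma\times\chi$ and apply \ref{rgch} to graphs of
functions. One of the pieces of a graph has size $\sigma$. So for each
$\chi\ge\Lambda$ there is $\sigma_\chi<\Lambda$ such that
$\bfU'_\sigma(\chi)\le\chi$ for all regular $\sigma\in[\sigma_\chi,\Lambda)$.
Taking $\chi=\mu$, we get $(H_1)$ from \ref{H1}.

As $\cf(2^\mu)>\Lambda$, the map $\alpha\mapsto\sigma_{|\alpha|}$ has a constant
value $\kappa_0$ on an unbounded subset of $2^\mu$. By \ref{U}(1), $(H_2)$ holds
for all regular $\kappa\in[\kappa_0,\Lambda)$.
\end{proof}

\section{The Black Box}\label{S2}

\begin{lemma}\label{key}
Assume $\theta=\theta^\kappa\le\mu$, $(H_1)$ and $(H_2)$. Let $S$ be stationary
in $\lambda=\cf(2^\mu)$, and let $\beta_{\delta,i}<\delta$ for $\delta\in S$,
$i<\kappa$. Put $Q=\bigcup\{{}^A\theta:A\in[\kappa]^\kappa\}$.

\underline{Then} there are $q_\delta\in Q$ $(\delta\in S)$ such that for every
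$g:\lambda\to\theta$, stationarily many $\delta\in S$ satisfy
$q_\delta\subseteq\LL g(\beta_{\delta,i}):i<\kappa\RR$.
\end{lemma}

\begin{proof}
Write ${}^\mu\theta$ as an increasing union $\bigcup_{\delta<\lambda}P_\delta$
of sets of size $<2^\mu$. Fix $\delta\in S$. By $(H_2)$ and $2^\kappa\le\mu$,
there is a set $W_\delta\subseteq\bigcup\{{}^AP_\delta:A\in[\kappa]^\kappa\}$ of
size $<2^\mu$ such that every member of ${}^\kappa P_\delta$ extends a member of
$W_\delta$. Each $w\in W_\delta$ defines a function $h_w:\mu\to Q$ by
\[
h_w(\eps)=\LL w(i)(\eps):i\in\dom(w)\RR.
\]
As $|Q|=\theta$, by $(H_1)$ there is $t_\delta:\mu\to Q$ which agrees somewhere
with each $h_w$.

We claim that for some $\eps<\mu$ the sequence
$\LL t_\delta(\eps):\delta\in S\RR$ is as required. Otherwise, for each $\eps$
there are $g_\eps:\lambda\to\theta$ and a club $E_\eps$ such that
\[
t_\delta(\eps)\not\subseteq\LL g_\eps(\beta_{\delta,i}):i<\kappa\RR
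\quad\text{for all }\delta\in S\cap E_\eps.
\]
Let $\rho_\beta=\LL g_\eps(\beta):\eps<\mu\RR$ for $\beta<\lambda$. Since
$\lambda$ is regular and $>\mu$, there is
$\delta\in S\cap\bigcap_{\eps<\mu}E_\eps$ with $\rho_\beta\in P_\delta$ for all
$\beta<\delta$. Choose $w\in W_\delta$ with
$w\subseteq\LL\rho_{\beta_{\delta,i}}:i<\kappa\RR$, and then $\eps$ with
$t_\delta(\eps)=h_w(\eps)$. Now
$t_\delta(\eps)=\LL g_\eps(\beta_{\delta,i}):i\in\dom(w)\RR$, contradicting
$\delta\in E_\eps$.
\end{proof}

\begin{proof}[Proof of \ref{main}]
Apply \ref{key} to the increasing enumerations
$\LL\beta_{\delta,i}:i<\kappa\RR$ of the sets $C'_\delta$. The set
$C_\delta=\{\beta_{\delta,i}:i\in\dom(q_\delta)\}$ is cofinal in $\delta$. Put
$c_{\delta,\beta_{\delta,i}}=q_\delta(i)$ for $i\in\dom(q_\delta)$, and let the
other $c_{\delta,\beta}$ be $0$. Given the $F_\beta$ and $\eta$, use the function
$g(\beta)=F_\beta(\eta\rest C^\bullet_\beta)$.
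\end{proof}

\begin{proof}[Proof of \ref{cases}]
Combine \ref{main} with \ref{H1}, \ref{H2} and \ref{large}.
\end{proof}

\begin{remark}\label{more}
1) The same proof works for any $\mu^+$-complete filter which extends the club
filter and for which $S$ is positive.

\noindent
2) The colorings may depend on $\delta$, as in \cite[2.5]{Sh:1268}. Suppose that
for each $\beta$ there are fewer than $\lambda$ distinct functions $F_{\delta,i}$
with $\beta_{\delta,i}=\beta$. List all the functions as
$\LL F^\gamma:\gamma<\lambda\RR$. For all $\delta\in S$ in some club, each
$F_{\delta,i}$ has an index $\gamma_{\delta,i}<\delta$. Applying \ref{key} to
these indices predicts $\kappa$ of the values at $\delta$, stationarily often.

\noindent
3) If $\chi^\kappa<2^\mu$ for all $\chi<2^\mu$, no thinning is needed: use
$Q={}^\kappa\theta$ and $W_\delta={}^\kappa P_\delta$.
\end{remark}

\section{When does the Black Box fail?}\label{S3}

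In this section, until \ref{gap}, $\kappa=\aleph_0$ and
$\lambda=\aleph_{\omega+1}$. ``Almost all'' means ``all but finitely many.'' We
use Shelah's uniformization principle, and only for colorings which are constant
on each ladder.

\begin{fact}[{\cite{ES}; see also \cite[\S2]{Sh:667}}]\label{UP}
Some cardinal-preserving forcing extension $\bfV_0$ of $\bfL$ satisfies GCH and
the following. There are a stationary $S\subseteq S^\lambda_{\aleph_0}$ and
cofinal sets $e_\delta\subseteq\delta$ of order type $\omega$ $(\delta\in S)$
such that:
\begin{enumerate}
\item[$\boxplus$] If $|T|<\aleph_\omega$ and $x:S\to T$, \underline{then} there
is $y:\lambda\to T$ such that for each $\delta\in S$ we have
$y(\beta)=x(\delta)$ for almost all $\beta\in e_\delta$.
\end{enumerate}
\end{fact}

Fix these objects. Put $C'_\delta=\{\beta+1:\beta\in e_\delta\}$ and
$C^\bullet_{\beta+1}=\{\beta\}$, and let $C^\bullet_\beta=\varnothing$ if
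$\beta$ is not a successor. Our three models are $\bfV_0$ and two extensions of
it by cofinality-preserving $\lambda$-c.c.\ forcings. In each, $S$ is stationary,
so $(A)(b)$--$(d)$ hold as soon as $\cf(2^\mu)=\lambda$.

The next observation is the familiar conflict between uniformization and
prediction.

\begin{observation}\label{crit}
Let $\theta\le\mu$ be regular and uncountable. \underline{Then} $(B)$ fails for
these data, provided that:
\begin{enumerate}
\item[$\circledast_\theta$] For every $x:S\to\theta$ there is
$\eta:\lambda\to\theta$ such that for each $\delta\in S$ we have
$\eta(\beta)>x(\delta)$ for almost all $\beta\in e_\delta$.
\end{enumerate}
\end{observation}

\begin{proof}
Let $F_{\beta+1}(f)=f(\beta)$ if $f(\beta)<\theta$, and let all other values of
the colorings be $0$. Suppose cofinal sets $C_\delta\subseteq C'_\delta$ and
colors $c_{\delta,\beta}$ are given. Apply $\circledast_\theta$ to
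$x(\delta)=\sup\{c_{\delta,\beta}:\beta\in C'_\delta\}<\theta$. For \emph{every}
$\delta\in S$, the infinite set $C_\delta$ has a member $\beta+1$ with
$F_{\beta+1}(\eta\rest\{\beta\})=\eta(\beta)>c_{\delta,\beta+1}$.
\end{proof}

\begin{proof}[Proof of \ref{neg}(1)]
Work in $\bfV_0$ with $\theta=\aleph_2$ and $\mu=\aleph_\omega$. GCH gives
$(A)(a)$ and $2^\mu=\lambda$. For $\circledast_\theta$, apply $\boxplus$ to
$\delta\mapsto x(\delta)+1$.
\end{proof}

\begin{proof}[Proof of \ref{neg}(2)]
Let $\theta=\aleph_3$ and $\mu=\aleph_4$. Over $\bfV_0$, add $\aleph_\lambda$
Cohen subsets of $\omega_2$, with conditions of size $\le\aleph_1$. This forcing
is $\theta$-c.c.\ and adds no $\omega_1$-sequences. So in the extension $(A)(a)$
holds, $\mu^{\aleph_0}=\mu$, and $\chi^{\aleph_0}\le\chi^+$ for all infinite
$\chi$. Also $2^\mu=\aleph_\lambda$, a limit cardinal of cofinality $\lambda$.
Hence $(A)$ and $(H_2)$ hold.

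By the chain condition, each $x:S\to\theta$ is everywhere strictly below some
$x':S\to\theta$ from $\bfV_0$. Applying $\boxplus$ to $x'$ in $\bfV_0$ gives
$\circledast_\theta$.
\end{proof}

\centerline{*\qquad*\qquad*}

\medskip
For the third model we make $2^{\aleph_3}$ large without adding
$\omega_2$-sequences, while keeping $\circledast_{\aleph_2}$. The forcing is an
iteration of uniformization type along a family of subsets of $\aleph_\omega$;
see \cite{MS} for earlier uniformization results on such families. The family
comes from Shelah's principle $\mathrm{ADS}_{\aleph_\omega}$.

\begin{fact}[{see \cite[\S4]{CFM}}]\label{ADS}
If $\square_{\aleph_\omega}$ holds, there are countably infinite sets
$a_\xi\subseteq\aleph_\omega$ $(\xi<\lambda)$ such that for every bounded
$Y\subseteq\lambda$, the sets $a_\xi$ $(\xi\in Y)$ can be made pairwise disjoint
by removing a finite set from each.
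\end{fact}

Now $\square_{\aleph_\omega}$ holds in $\bfL$ by \cite{Je}, hence in $\bfV_0$.
Fix such sets $a_\xi$ in $\bfV_0$. Any two of them have finite intersection.

\begin{claim}\label{force}
In $\bfV_0$, let $\theta=\aleph_2$ and $\mu=\aleph_3$. There are a forcing $\bbP$
and a name $\dot G$ for a function from $\mu^+\times\aleph_\omega$ to $\theta$
such that:
\begin{enumerate}[$(a)$]
\item $\bbP$ is $\mu^+$-c.c.\ and adds no $\theta$-sequences of ordinals.
\item For every name $\dot x$ for an ordinal $<\theta$, there is a countable
$Z\subseteq\mu^+\times\aleph_\omega$ such that $\Vdash\dot x\in\dot G[Z]$.
\item $\Vdash2^\mu=\lambda$.
\end{enumerate}
\end{claim}

\begin{proof}
\textbf{Stage A: the forcing.}
An \emph{approximation} is a partial function $p$ from
$\mu^+\times\aleph_\omega$ to $\theta$ with $|p|\le\theta$. Write $p\rest j$ for
$p\rest(j\times\aleph_\omega)$, and let
$d_j(p)=\{\alpha:(j,\alpha)\in\dom(p)\}$.

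By recursion on $i\le\mu^+$ we define a set $\bbP_i$ of approximations, with
larger functions being stronger. For $i<\mu^+$ we also choose a list
$\LL\dot x_{i,\xi}:\xi<\lambda\RR$ of $\bbP_i$-names for ordinals $<\theta$,
containing every such name up to forced equality. The list exists by $(*)_2$
below.

Say that $p$ \emph{settles} $(j,\xi)$ if there are $r\in\bbP_j$ with
$r\subseteq p$, and $\alpha\in a_\xi\cap d_j(p)$, such that
$r\Vdash_{\bbP_j}\dot x_{j,\xi}=p(j,\alpha)$. This property passes to larger
approximations. Let $\bbP_i$ consist of the approximations $p=p\rest i$ such
that, for all $j<i$ and $\xi<\lambda$,
\[
a_\xi\cap d_j(p)\text{ is infinite}\ \Longrightarrow\
p\text{ settles }(j,\xi).
\]
Let $\bbP=\bbP_{\mu^+}$, and let $\dot G$ name the union of the generic filter.

\begin{enumerate}
\item[$(*)_1$] Finite approximations belong to $\bbP$. If $p\in\bbP_i$ and
$j\le i$, then $p\rest j\in\bbP_j\subseteq\bbP_i$. If $p,q\in\bbP_i$ and
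$p\cup q$ is a function, then $p\cup q\in\bbP_i$.
\end{enumerate}
[Why? The first two statements are immediate. For the third, if
$a_\xi\cap d_j(p\cup q)$ is infinite, then so is one of $a_\xi\cap d_j(p)$ and
$a_\xi\cap d_j(q)$.]

\smallskip
In particular, $\dot G$ is forced to be total.

\begin{enumerate}
\item[$(*)_2$] $\bbP_i$ is $\mu^+$-c.c.\ and has size $\le\lambda$. So up to
forced equality it has at most $\lambda^\mu=\lambda$ names for ordinals
$<\theta$, or for subsets of $\mu$.
\end{enumerate}
[Why? By $(*)_1$, conditions are compatible exactly when they are compatible as
functions. Now use the $\Delta$-system lemma, $\mu^\theta=\mu$, and
$\aleph_\omega^\theta=\lambda$.]

\begin{enumerate}
\item[$(*)_3$] Each $\bbP_j$ is a complete subforcing of $\bbP$, and each
$\bbP$-name for an ordinal $<\theta$ is forced to equal some $\dot x_{j,\xi}$,
with $(j,\xi)$ chosen in the ground model.
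\end{enumerate}
[Why? If $p\in\bbP$ and $p\rest j\subseteq r\in\bbP_j$, then $p\cup r\in\bbP$ by
$(*)_1$. A maximal antichain deciding the given name has size $\le\mu$, so it is
contained in $\bbP_j$ for some $j<\mu^+$.]

\begin{enumerate}
\item[$(*)_4$] The conditions which settle a given $(j,\xi)$ are dense in $\bbP$.
\end{enumerate}
[Why? If $p\in\bbP$ does not settle it, there is
$\alpha\in a_\xi\setminus d_j(p)$. Take $r\in\bbP_j$ extending $p\rest j$ and
forcing $\dot x_{j,\xi}=\tau$ for some $\tau$. By $(*)_1$,
$p\cup r\cup\{((j,\alpha),\tau)\}$ is a condition, and it settles $(j,\xi)$.]

\smallskip
Thus $\Vdash\dot x_{j,\xi}\in\dot G[\{j\}\times a_\xi]$. With $(*)_3$, this
proves clause $(b)$.

\medskip\noindent
\textbf{Stage B: no new $\theta$-sequences.}
For a large regular $\Theta$, let $M\prec(\mathcal H(\Theta),\in)$ contain the
whole construction, with $|M|=\mu$ and ${}^\theta M\subseteq M$. A set of size
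$\le\theta$ belongs to $M$ if and only if it is a subset of $M$. By \ref{ADS},
choose pairwise disjoint cofinite subsets $a^*_\xi\subseteq a_\xi$, for
$\xi\in M\cap\lambda$.

Call an approximation $p\in M$ \emph{tidy} if it settles $(j,\xi)$ whenever
$\xi\in M\cap\lambda$ and $a^*_\xi\cap d_j(p)\ne\varnothing$.

\begin{enumerate}
\item[$(*)_5$] The union of a chain of $\le\theta$ tidy approximations is tidy.
Every tidy approximation is a condition.
\end{enumerate}
[Why? The first statement is clear. Suppose $p$ is tidy and
$b=a_\xi\cap d_j(p)$ is infinite, where $\xi<\lambda$ is arbitrary. Then $b$ is a
countable subset of $M$, so $b\in M$. As $\xi$ is the only index with
$b\subseteq a_\xi$, also $\xi\in M$. Now $a^*_\xi$ meets $d_j(p)$, so $p$ settles
$(j,\xi)$.]

\begin{enumerate}
\item[$(*)_6$] Let $i\in M$, $i\le\mu^+$, and $p\in\bbP_i\cap M$. Then:
 \begin{enumerate}
 \item[$\bullet_1$] $p$ has a tidy extension in $\bbP_i$.
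 \item[$\bullet_2$] Given $\le\theta$ dense open subsets of $\bbP_i$, each
 belonging to $M$, some tidy extension of $p$ in $\bbP_i$ lies in all of them.
 \end{enumerate}
\end{enumerate}

For a fixed $i$, $\bullet_1$ for all $p$ implies $\bullet_2$: enter the dense sets
one at a time inside $M$, make the condition tidy after each step, and use
$(*)_5$ at limits. We prove $\bullet_1$ by induction on $i\in M$. The case $i=0$
is trivial.

\smallskip\noindent
\emph{Case 1: $i=j+1$.}
Let $X=\{\xi\in M\cap\lambda:a^*_\xi\cap d_j(p)\ne\varnothing\}$. By disjointness,
$|X|\le\theta$. By $\bullet_2$ for $j$, there is a tidy $r\in\bbP_j$ which extends
$p\rest j$ and forces a value $\tau_\xi$ to $\dot x_{j,\xi}$ for every $\xi\in X$.
Let $X'$ be the set of $\xi\in X$ such that $p$ does not settle $(j,\xi)$. For
$\xi\in X'$ the set $a_\xi\cap d_j(p)$ is finite, so we can pick
$\alpha_\xi\in a^*_\xi\setminus d_j(p)$. These points are distinct and lie in $M$.
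Hence
\[
q=p\cup r\cup\{((j,\alpha_\xi),\tau_\xi):\xi\in X'\}
\]
is an approximation in $M$, and $q\rest j=r$. By disjointness, $a^*_\xi$ meets
$d_j(q)$ only for $\xi\in X$, and $q$ settles $(j,\xi)$ for all such $\xi$. So $q$
is tidy.

\smallskip\noindent
\emph{Case 2: $\cf(i)>\theta$.}
Then $p\in\bbP_j$ for some $j\in M\cap i$, and the induction hypothesis applies.

\smallskip\noindent
\emph{Case 3: $i$ is a limit and $\cf(i)\le\theta$.}
Let $\LL i_\zeta:\zeta<\cf(i)\RR\in M$ be increasing and cofinal in $i$. By
recursion, choose a tidy $q_\zeta\in\bbP_{i_\zeta}$ extending
\[
(p\rest i_\zeta)\cup\bigcup_{\zeta'<\zeta}q_{\zeta'}.
\]
The displayed set is a function, since each $q_{\zeta'}\in\bbP_{i_{\zeta'}}$
extends $p\rest i_{\zeta'}$. By $(*)_5$ and $(*)_1$ it belongs to
$\bbP_{i_\zeta}\cap M$, so the induction hypothesis supplies $q_\zeta$. The union
of the $q_\zeta$ is tidy and extends $p$. This proves $(*)_6$.

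\smallskip
Since $\mu^\theta=\mu$, any condition and any $\theta$ dense open subsets of
$\bbP$ belong to some such $M$. So $\bullet_2$ for $i=\mu^+$ completes the proof
of clause $(a)$. In particular, $\bbP$ preserves cofinalities.

\medskip\noindent
\textbf{Stage C: the value of $2^\mu$.}
For every condition $p$ there is $j<\mu$ with $d_j(p)=\varnothing$. So by $(*)_1$
the functions $\LL\dot G(j,\alpha):j<\mu\RR$, for $\alpha<\aleph_\omega$, are
forced to be distinct. Hence $2^\mu\ge\aleph_\omega$ in the extension, and
$2^\mu\ge\lambda$ by K\"onig's theorem. The reverse inequality follows from
$(*)_2$.
\end{proof}

\begin{proof}[Proof of \ref{neg}(3)]
Force with $\bbP$ over $\bfV_0$, and let $G$ be the generic function. By
\ref{force}, the extension satisfies $\theta^{2^{\aleph_0}}=\theta$,
$\mu^\theta=\mu$ and $2^\mu=\lambda$. So $(A)$ holds, and $(H_1)$ holds by
\ref{H1}. It remains to check $\circledast_\theta$.

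Let $\dot x$ be a name for a function $x:S\to\theta$. In $\bfV_0$, use
\ref{force}$(b)$ to choose countable sets $Z_\delta$ with
$\Vdash\dot x(\delta)\in\dot G[Z_\delta]$. For $k<\omega$, the set
$T_k=[\mu^+\times\aleph_k]^{\le\aleph_0}$ has size $<\aleph_\omega$. Still in
$\bfV_0$, apply $\boxplus$ to $\delta\mapsto Z_\delta\cap(\mu^+\times\aleph_k)$,
getting $y_k:\lambda\to T_k$. In the extension, define
\[
\eta(\beta)=\sup\Big\{G(z)+1:z\in\bigcup_{k<\omega}y_k(\beta)\Big\}.
\]
This is a supremum of countably many ordinals $<\theta$, so
$\eta(\beta)<\theta$.

Given $\delta\in S$, choose $z\in Z_\delta$ with $G(z)=x(\delta)$, and $k$ with
$z\in\mu^+\times\aleph_k$. For almost all $\beta\in e_\delta$ we have
$z\in y_k(\beta)$, and therefore $\eta(\beta)>x(\delta)$.
\end{proof}

\begin{discussion}\label{gap}
The three models correspond to three steps in \cite{Sh:1268}.

\smallskip\noindent
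1) The proof of Theorem 0.4 there infers $\bfU_\kappa(\mu)=\mu$ from $(A)(a)$.
This requires $\cf(\mu)\ne\kappa$, as in Observation 1.5(2) of that paper.

\smallskip\noindent
2) The same proof takes clause $(b)$ of Claim 1.7 to follow from $(A)$. That
clause includes $2^{<\theta}<2^\mu$, which is false in our second model.

\smallskip\noindent
3) Adding these two assumptions does not repair the theorem, since both hold in
our third model. The proof of Claim 1.12 there finds a successful coordinate
$\eps_i$ for each $i<\kappa$ separately, and codes $\kappa$ of them by one $\eps$.
Its computation $\circledast_4$ ends with $\varrho_i(\eps_i)$, whereas Definition
1.8 asks for $\varrho_i(\eps)$. In \ref{key}, it is $(H_2)$ which lets us find one
coordinate that serves $\kappa$ many $i$.
\end{discussion}

The abstract of \cite{Sh:1268} also announces that, given $\theta$ and a regular
$\kappa$, a continuous black box exists for \emph{some} $\lambda$, \emph{some} $S$
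and \emph{some} clubs $C_\delta$ of order type $\kappa$. We neither prove nor
refute this in ZFC.

It does hold if there is even one strong limit $\mu>\theta+\kappa$ with
$\cf(\mu)>\kappa$ and $2^\mu<\mu^{+\omega}$. Indeed, $(H_1)$ then holds for
$2^{\theta+\kappa}$ colors by \ref{large}, and $\chi^\kappa=\chi$ for all
$\chi\in[\mu,2^\mu)$. So by \ref{more}(3), the restrictions $f\rest C_\delta$ of
functions $f:\lambda\to\theta$ can be predicted outright, and with them the values
of any coloring. Thus the announced statement can fail only if SCH fails at a
proper class of cardinals.

\begin{question}
Does ZFC prove that for every $\theta$ and regular $\kappa$ there are a regular
$\lambda>\theta+\kappa$, a stationary $S\subseteq S^\lambda_\kappa$, and ladders
$C_\delta$ of order type $\kappa$ on which every $f:\lambda\to\theta$ is predicted
stationarily often by one fixed sequence? For $\kappa=\aleph_0$, compare
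\cite[\S1]{CIR}.
\end{question}

\end{document}
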